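\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\kb}{\overline{k}}
\newcommand{\etab}{\overline{\eta}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{conjecture}[equation]{Conjecture}

\title[Reducing the Tate conjecture to finite fields]{A short proof of the reduction of the Tate conjecture to finite fields}
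\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ambrosi proved that the $\ell$-adic Tate conjecture in codimension $i$ over finite fields, together with semisimplicity of Frobenius at the eigenvalue $1$, implies the Tate conjecture in codimension $i$ over all finitely generated fields of the same characteristic. We give a shorter proof, by working with the classes that vanish on all subvarieties of a given dimension. It uses one alteration and one weight estimate, and it does not use the Hard Lefschetz theorem.
\end{abstract}
\maketitle

\section{Introduction}
Fix a field $k$ of characteristic $p>0$, an algebraic closure $\kb$ and a prime $\ell\neq p$, and put $\pi_1(k):=\mathrm{Aut}(\kb/k)$. Varieties are reduced separated schemes of finite type over a field. If $V$ is a smooth proper variety over an algebraically closed field, $CH^i_\ell(V)$ denotes the $\Ql$-subspace of $H^{2i}(V,\Ql(i))$ spanned by the classes of cycles of codimension $i$.

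\subsection{Conjectures}
We are concerned with two of the conjectures of Grothendieck, Serre and Tate (see \cite{Tat94}), which we name as in \cite{Amb18}.

\begin{conjecture}
Let $Z$ be a smooth proper variety over a finitely generated field $k$.
\begin{itemize}
\item $T(Z,i,\ell)$: every class in $H^{2i}(Z_{\kb},\Ql(i))$ fixed by an open subgroup of $\pi_1(k)$ lies in $CH^i_\ell(Z_{\kb})$.
\item $WS(Z,i,\ell)$: the subspace of $\pi_1(k)$-invariants of $H^{2i}(Z_{\kb},\Ql(i))$ has a $\pi_1(k)$-stable complement.
\end{itemize}
\end{conjecture}

The symbols $T(k,i,\ell)$ and $WS(k,i,\ell)$ stand for these assertions for all smooth proper varieties over all finite extensions of $k$.

\subsection{Reduction to finite fields}
\subsubsection{Main result}
Our purpose is to give a simple proof of the following theorem of Ambrosi \cite[Theorem 1.2.1]{Amb18}.

\begin{theorem}\label{main}
Fix $i\geq 0$ and suppose that $T(\F_p,i,\ell)$ and $WS(\F_p,i,\ell)$ hold. Then $T(k,i,\ell)$ holds whenever $k$ is finitely generated over $\F_p$.
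\end{theorem}

\subsubsection{Divisors}
The proof applies the hypotheses only to smooth projective varieties $\cY$ over finite fields. For these, $T(\cY,1,\ell)$ implies $WS(\cY,1,\ell)$ by \cite[Proposition 2.6]{Tat94}, and de Jong and Morrow reduced $T(\cY,1,\ell)$ to the case of surfaces \cite[Theorem 4.3]{Mor19}. One therefore recovers the application given in \cite{Amb18}.

\begin{corollary}
Suppose that all smooth projective surfaces over finite fields of characteristic $p$ satisfy the $\ell$-adic Tate conjecture for divisors. Then $T(k,1,\ell)$ holds whenever $k$ is finitely generated over $\F_p$.
\end{corollary}

\subsection{Earlier results}
\subsubsection{Arbitrary codimension}
Ambrosi's proof adapts an argument of Andr\'e in characteristic zero \cite[Section 5.1]{And96}. After a first alteration, $Z$ is projective and spreads out to a smooth projective family. A Tate class is lifted to the total space of this family by the Hard Lefschetz theorem and Deligne's degeneration criterion \cite{Del68}. After a second alteration, the lift is extended to a smooth compactification, using a localization sequence and weights. There it is algebraic. The resulting cycle lives on a possibly singular cover of $Z$, and a third alteration is used to bring it back to $Z$.

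Kahn had earlier obtained the conclusion under stronger hypotheses, which include the equality of rational and homological equivalence over finite fields \cite[Theorem 8.32]{Kah98}. His work builds on Jannsen's extension of the Tate conjecture to open and singular varieties \cite[Section 7]{Jan90}. The recent preprint \cite{Sun26} announces a proof of the Tate conjecture itself in positive characteristic, by way of Kahn's reformulations. We have not been able to verify it, and we make no use of it.

\subsubsection{Codimension one}
For $i=1$, Kahn \cite{Kah23} gave a simpler proof, valid also in characteristic zero. He first extends the conjecture to open varieties, using purity, weights and an alteration. He then lifts Tate classes to the total space of a family, again by Hard Lefschetz and Deligne's criterion.

\subsubsection{Comparison with the present proof}
The proof below has no separate lifting and extension steps. Their place is taken by one upper bound for weights, applied to a proper morphism that is not required to be generically smooth. As a result it needs neither Hard Lefschetz nor the degeneration criterion, it uses a single alteration, and no cycle has to be descended to $Z$.

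As in \cite{Amb18}, we rely on de Jong's theorem, on Deligne's bound for weights and on the fact that $\pi_1(\F_q)$ is procyclic. Controlling differentials by weights is a classical idea of Deligne. What it yields here, statement \eqref{kernel}, is a dual form, at the eigenvalue $1$, of his global invariant cycles theorem \cite{Del80}; we prove it directly. The dual point of view is close to Jannsen's homological form of the Tate conjecture \cite[Section 7]{Jan90}. The linear algebra in Section \ref{usetate} and the degree argument in Section \ref{reductions} are of the kind found in \cite[Sections 2 and 5]{Tat94}.

\section{Proof of Theorem \texorpdfstring{\ref{main}}{1.2.1}}
For a proper scheme $V$ over an algebraically closed field of characteristic $p$ and an integer $j\geq 0$, put
\[
N^j(V):=\bigcap_{C}\ker\Big(H^{2j}(V,\Ql(j))\rightarrow H^{2j}(C,\Ql(j))\Big),
\]
where $C$ runs over the closed subschemes of $V$ of dimension $\leq j$.

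We use freely the basic formalism of \'etale cohomology \cite{SGA4,SGA4h}: finiteness, cohomological dimension, proper base change, traces and Poincar\'e duality. In particular, if $C$ is proper of dimension $\leq j$, the trace maps of its reduced irreducible components of dimension $j$ identify $H^{2j}(C,\Ql(j))$ with a sum of copies of $\Ql$, one for each such component. We write $\Tr_C$ for the sum of these traces. On a smooth proper equidimensional $V$, we write $\langle x,y\rangle:=\Tr_V(x\cup y)$ for the Poincar\'e pairing.

\subsection{Strategy}
Let $Z$ have dimension $i+j$. A class of degree $2i$ is algebraic exactly when it is orthogonal to $N^j(Z_{\kb})$. So we want to show that Galois invariant linear forms vanish on $N^j$. This assertion makes sense for singular schemes, and we prove it for the generic fibre of any morphism from a smooth proper $\F_q$-variety $\cY$ to a projective model $S$ of $k$.

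Put $e=\dim S$. The last column of the Leray spectral sequence maps the geometric monodromy coinvariants of the cohomology of the fibre to the cohomology of $\cY$, and this map takes $N^j$ to $N^{j+e}$. Frobenius has no nonzero fixed vector in the kernel of the map, by weights, and none in $N^{j+e}$, by the hypotheses. Hence it has none in the image of $N^j$ in the coinvariants, and this is enough.

\subsection{Preliminary reductions}\label{reductions}
We begin with two elementary properties of $N^j$.

\begin{lemma}\label{N}
Let $V$ and $V'$ be proper schemes over an algebraically closed field of characteristic $p$.
\begin{enumerate}
\item If $u:V'\rightarrow V$ is a morphism, then $u^*N^j(V)\subseteq N^j(V')$.
\item If $V$ is smooth of pure dimension $i+j$, then each of $CH^i_\ell(V)$ and $N^j(V)$ is the orthogonal of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image under $u$ of a closed subscheme of dimension $\leq j$ is closed of dimension $\leq j$.

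(2) If $C\subseteq V$ is integral of dimension $j$, its cycle class satisfies $\langle [C],y\rangle=\Tr_C(y|_C)$. By the description of top cohomology recalled above, $y$ lies in $N^j(V)$ if and only if all these traces vanish. Thus $N^j(V)=CH^i_\ell(V)^\perp$. The other equality follows because the pairing is perfect.
\end{proof}

Finite extensions of finitely generated fields are finitely generated. So for Theorem \ref{main} we must show the following: if $k$ is finitely generated, $Z$ is a smooth proper $k$-variety and $z\in H^{2i}(Z_{\kb},\Ql(i))$ is fixed by an open subgroup of $\pi_1(k)$, then $z\in CH^i_\ell(Z_{\kb})$. After enlarging $k$ and treating the components of $Z$ one at a time, we may suppose that $z$ is fixed by $\pi_1(k)$ and that $Z$ is geometrically connected, of dimension $d$. We may also suppose that $j:=d-i\geq 0$, since otherwise $z=0$.

Let $\F_q\subseteq k$ and $\F\subseteq\kb$ be the subfields of elements algebraic over $\F_p$. Choose an integral projective $\F_q$-variety $S$ with function field $k$, and put $e:=\dim S$. It is geometrically integral, and it may be singular. For an $S$-scheme $\cV$ we write
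\[
\cV_{\F}:=\cV\times_{\F_q}\F,\qquad \cV_{\etab}:=\cV\times_S\mathrm{Spec}(\kb)
\]
for its geometric total space and its geometric generic fibre. Everything rests on the next statement.

\begin{proposition}\label{key}
Let $\cY$ be a smooth proper $\F_q$-variety of pure dimension $i+j+e$ that satisfies $T(\cY,i,\ell)$ and $WS(\cY,i,\ell)$, and let $\cY\rightarrow S$ be an $\F_q$-morphism. Then every $\pi_1(k)$-invariant linear form on $H^{2j}(\cY_{\etab},\Ql(j))$ vanishes on $N^j(\cY_{\etab})$.
\end{proposition}

We first deduce the theorem from it, using de Jong's alterations.

\begin{fact}[{\cite[Theorem 4.1]{dJ96}}]\label{dejong}
Every integral projective variety over a perfect field is the image of a morphism from a connected smooth projective variety of the same dimension.
\end{fact}

\begin{proof}[Proof of Theorem \ref{main}]
By Chow's lemma there is a birational morphism $Z'\rightarrow Z$ with $Z'\subseteq\mathbb P^n_k$ closed and integral. The closure $\cZ'$ of $Z'$ in $\mathbb P^n_S$ is an integral projective $\F_q$-variety of dimension $d+e$, with generic fibre $Z'$ over $S$. Let $\cY\rightarrow\cZ'$ be given by Fact \ref{dejong}. By assumption, $\cY$ satisfies the hypotheses of Proposition \ref{key}.

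The $\kb$-scheme $Y:=\cY_{\etab}$ is projective of dimension $d$, and it comes with a surjective morphism $h:Y\rightarrow Z_{\kb}$ defined over $k$. On $H^{2d}(Z_{\kb},\Ql(d))$ we have $\Tr_Y\circ h^*=\delta\,\Tr_{Z_{\kb}}$, where $\delta\geq 1$ is the sum of the degrees over $Z_{\kb}$ of the reduced irreducible components of $Y$ that dominate it. Since $z$ and $\Tr_Y$ are $\pi_1(k)$-invariant, so is the linear form
\[
\lambda:H^{2j}(Y,\Ql(j))\rightarrow\Ql,\qquad \lambda(y):=\Tr_Y(h^*z\cup y).
\]
Let $x\in N^j(Z_{\kb})$. Then $h^*x\in N^j(Y)$ by Lemma \ref{N}(1), so Proposition \ref{key} gives
\[
\delta\,\langle z,x\rangle=\lambda(h^*x)=0.
\]
Hence $z\in CH^i_\ell(Z_{\kb})$ by Lemma \ref{N}(2).
\end{proof}

\subsection{Proof of Proposition \texorpdfstring{\ref{key}}{2.2.2}}
Let $\Gamma$ be the kernel of the surjection $\pi_1(k)\rightarrow\pi_1(\F_q)$, and let $\varphi$ be the geometric Frobenius, a topological generator of $\pi_1(\F_q)$. For a proper morphism $g:\cV\rightarrow S$, the space of coinvariants
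\[
M(\cV):=H^{2j}(\cV_{\etab},\Ql(j))_{\Gamma}
\]
is a finite-dimensional representation of $\pi_1(\F_q)$. Let $N\subseteq M(\cY)$ be the image of $N^j(\cY_{\etab})$. It is stable under $\varphi$, because $\pi_1(k)$ permutes the closed subschemes of $\cY_{\etab}$ of dimension $\leq j$.

A $\pi_1(k)$-invariant linear form on $H^{2j}(\cY_{\etab},\Ql(j))$ factors through $M(\cY)$ and vanishes on $(\varphi-1)N$. So it suffices to show that $\varphi-1$ is surjective on $N$ or, equivalently, that
\begin{equation}\label{goal}
N^{\varphi}=0.
\end{equation}

\subsubsection{The edge map}
For any proper $g:\cV\rightarrow S$, consider the Leray spectral sequence
\[
E_2^{a,b}=H^a\big(S_{\F},R^bg_*\Ql(j+e)\big)\ \Rightarrow\ H^{a+b}(\cV_{\F},\Ql(j+e)).
\]
Let $U\subseteq S$ be a smooth dense open subset on which $\cF:=R^{2j}g_*\Ql(j)$ is lisse. Then
\[
E_2^{2e,2j}\simeq H^{2e}_c(U_{\F},\cF(e))\simeq(\cF_{\etab})_{\pi_1(U_{\F})}\simeq M(\cV).
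\]
The first isomorphism holds because $S-U$ has dimension $<e$, and so has no geometric cohomology in degrees $2e-1$ and $2e$. The second is Poincar\'e duality on $U_{\F}$. The third comes from proper base change and the surjectivity of $\Gamma\rightarrow\pi_1(U_{\F})$. The composite is unchanged when $U$ shrinks.

Since $E_2^{a,b}=0$ for $a>2e$, we obtain an edge map
\[
\epsilon_{\cV}:M(\cV)\simeq E_2^{2e,2j}\twoheadrightarrow E_\infty^{2e,2j}\hookrightarrow H^{2j+2e}(\cV_{\F},\Ql(j+e)).
\]
Like the spectral sequence and the three isomorphisms, it commutes with $\varphi$ and with pull-back along $S$-morphisms. We claim that
\begin{equation}\label{inclusion}
\epsilon_{\cY}(N)\subseteq N^{j+e}(\cY_{\F}).
\end{equation}
A closed subscheme of $\cY_{\F}$ of dimension $\leq j+e$ has finitely many conjugates over $\F_q$. It is therefore contained in $\cC_{\F}$ for some closed subscheme $\cC\subseteq\cY$ of dimension $\leq j+e$. The generic fibre $\cC_{\etab}$ is empty or of dimension $\leq j$, so the left vertical arrow in the commutative square
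\[
\begin{tikzcd}
M(\cY)\arrow{r}{\epsilon_{\cY}}\arrow{d} & H^{2j+2e}(\cY_{\F},\Ql(j+e))\arrow{d}\\
M(\cC)\arrow{r}{\epsilon_{\cC}} & H^{2j+2e}(\cC_{\F},\Ql(j+e))
\end{tikzcd}
\]
kills $N$. Hence $\epsilon_{\cY}(N)$ restricts to zero on $\cC_{\F}$, which proves \eqref{inclusion}.

\subsubsection{Weights}
We need only Deligne's upper bound.

\begin{fact}[{\cite[Th\'eor\`eme 3.3.1]{Del80}}]\label{weights}
Let $f$ be a morphism of separated $\F_q$-schemes of finite type, and let $\mathcal G$ be a constructible $\Ql$-sheaf on its source, mixed of weights $\leq w$. Then $R^nf_!\mathcal G$ is mixed of weights $\leq w+n$ for every $n$.
\end{fact}

Take $\cV=\cY$. The sheaf $\Ql(j+e)$ has weight $-2j-2e$. Applying Fact \ref{weights} to the proper morphisms $\cY\rightarrow S$ and $S\rightarrow\mathrm{Spec}(\F_q)$, we see that $E_2^{a,b}$, and hence each $E_r^{a,b}$ with $r\geq2$, has weights $\leq a+b-2j-2e$. The kernel of $\epsilon_{\cY}$ is a successive extension of the images of the differentials
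\[
d_r:E_r^{2e-r,\,2j+r-1}\rightarrow E_r^{2e,2j},\qquad r\geq 2.
\]
Their sources have total degree $2j+2e-1$, so they have weights $\leq-1$. As the eigenvalue $1$ has weight $0$, it follows that
\begin{equation}\label{kernel}
(\ker\epsilon_{\cY})^{\varphi}=0.
\end{equation}

\subsubsection{Using the hypotheses}\label{usetate}
Let $x\in N^{\varphi}$. The class $y:=\epsilon_{\cY}(x)$ is fixed by $\varphi$, and it lies in $N^{j+e}(\cY_{\F})$ by \eqref{inclusion}. We pair it with $H:=H^{2i}(\cY_{\F},\Ql(i))$. By $WS(\cY,i,\ell)$ there is a $\varphi$-stable decomposition $H=H^{\varphi}\oplus H'$.

By $T(\cY,i,\ell)$ we have $H^{\varphi}\subseteq CH^i_\ell(\cY_{\F})$, so $y$ is orthogonal to $H^\varphi$ by Lemma \ref{N}(2). On $H'$ the map $\varphi-1$ is injective, hence surjective, and
\[
\langle(\varphi-1)v,y\rangle=\langle\varphi v,\varphi y\rangle-\langle v,y\rangle=0\qquad\text{for all } v\in H'.
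\]
So $y$ is orthogonal to $H'$ too. By Poincar\'e duality $y=0$, and then $x=0$ by \eqref{kernel}. This proves \eqref{goal}, and with it Proposition \ref{key}. \qed

\end{document}
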